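\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\om}{\omega}
\newcommand{\bom}{\overline\omega}
\newcommand{\wm}{w_{\mathrm m}}
\newcommand{\pa}{^{\parallel}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Bordered Kashaev matrices]{Abelian and twisted link invariants from bordered Kashaev matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

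\begin{document}

\begin{abstract}
Cimasoni, Ferretti and Liu proved that a multivariable version of Kashaev's matrix computes twice the signature of a colored link, at points with no coordinate equal to~$1$, and the square of its Conway function. We show that, once bordered by suitable rows of the Alexander matrix, it computes the signature, the nullity and the Conway function itself, sign included, and presents the localized Alexander module and Blanchfield pairing. Applied to a cabled diagram, the same construction gives the extended signature on the whole torus and twisted signature functions for unitary representations of any rank.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to read the abelian invariants of a link, and its twisted signatures, from a Hermitian matrix attached to a diagram. We begin by fixing the setting.

A {\em $\mu$-colored link} is an oriented link $L=L_1\cup\dots\cup L_\mu\subset S^3$ partitioned into $\mu$ nonempty sublinks, its colors. Throughout, $\nu$ is the number of components of $L$, and $D\subset S^2$ is a connected diagram of $L$ with $n\ge1$ crossings and a marked edge of color~$1$. Every link has such a diagram. The sign of a crossing $v$ is denoted by $s_v$. For a set $W$ of crossings, $\wm(W)$ is the sum of the $s_v$ over those $v\in W$ whose two strands have the same color. We set
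\[
\T^\mu=(S^1)^\mu,\quad \T^\mu_*=(S^1\setminus\{1\})^\mu,\quad \om_j=t_j^2,\quad \delta_j=t_j-t_j^{-1},\quad
\Lambda=\Z[\om_j^{\pm1},(1-\om_j)^{-1}]_{1\le j\le\mu},
\]
with the involution $\overline{t_j}=t_j^{-1}$. We write $\delta_v^+$ and $\delta_v^-$ for the $\delta_j$ of the over-strand and of the under-strand at $v$.

The abelian invariants in question are the signature and nullity $\sigma_L,\eta_L\colon\T^\mu_*\to\Z$, the Conway function $\nabla_L(t_1,\dots,t_\mu)$, and the Alexander module and Blanchfield pairing over $\Lambda$. Generalizing a matrix of Kashaev~\cite{Kas}, Cimasoni, Ferretti and Liu defined a symmetric $n\times n$ matrix $\widetilde\tau_D$ and proved in~\cite[Theorem~1]{CFL} that
\begin{equation}\label{eq:CFL}
\sign\widetilde\tau_D(\om)=2\sigma_L(\om)+\wm(D),\quad \nul\widetilde\tau_D(\om)=2\eta_L(\om),\quad
\det\widetilde\tau_D=\delta_1^2\nabla_L^2\prod_v\frac{-4s_v}{\delta_v^+\delta_v^-}.
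\end{equation}
As they point out, this determinant loses the sign of $\nabla_L$, and their matrix does not in general yield the Alexander module when $\mu>1$. It also has poles along $\om_j=1$, and it is confined to abelian coefficients. The following matrix deals with all four restrictions.

\begin{definition}\label{def:T}
Assign a variable $f_r$ to each region $r$ of $D$, and set the two variables along the marked edge to zero; $n$ variables remain. For an edge $e$ of color $j$, with the region $l$ on its left and the region $r$ on its right, put $m_e=\om_j$ and
\[
z_e=(1-m_e)^{-1}(f_r-m_ef_l).
\]
At a crossing $v$, let $o_v$ be the value of $z$ on the outgoing edge of the over-strand minus its value on the incoming edge. Define $u_v$ in the same way using the under-strand. Let $O$ and $U$ be the $n\times n$ matrices of the linear forms $o_v$ and $u_v$, and let $S=\operatorname{diag}(s_v)$. Given a set $W$ of crossings with complement $R$, let $O_R$ consist of the rows of $O$ indexed by $R$, and set
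\[
T_D=-\tfrac12(O^*SU+U^*SO),\qquad T_{D,W}=\begin{pmatrix}T_D&O_R^*\\ O_R&0\end{pmatrix}.
\]
\end{definition}

Thus $T_{D,W}$ is Hermitian, and each crossing contributes terms involving only its four adjacent regions. We will see that $T_D=-O^*SU$, so the entries lie in $\Lambda$, and that $4T_D$ is $\widetilde\tau_D$ up to a diagonal change of basis.

We need one family of reference links. A {\em Hopf tree} is a colored link $K_1\cup\dots\cup K_\nu$ in which $K_1$ is an unknot and each later $K_i$ is a small meridian of an earlier component. Let $c_1$ be the color of $K_1$. For $i\ge2$, let $c_i$ be the color of the component encircled by $K_i$, and $\varepsilon_i=\pm1$ their linking number. Such a link is a connected sum of Hopf links, so by~\cite{CF,Cim} it has
\begin{equation}\label{eq:tree}
\eta=0,\qquad \sigma=-\sum_{i\ge2,\ K_i\text{ of color }c_i}\varepsilon_i,\qquad \nabla=\delta_{c_1}^{-1}\prod_{i\ge2}\varepsilon_i\delta_{c_i}.
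\end{equation}

Our first result is the following.

\begin{thm}\label{thm:ab}
Let $W$ be any set of crossings of $D$, and let $L'$ be obtained from $L$ by changing them.
\begin{enumerate}
\item For all $\om\in\T^\mu_*$,
\[
\sign T_{D,W}(\om)=\sigma_L(\om)-\sigma_{L'}(\om)+\wm(W),\qquad \nul T_{D,W}(\om)=\eta_L(\om)+\eta_{L'}(\om).
\]
\item The Conway functions satisfy
\[
\det T_{D,W}=(-1)^{\nu-1}\,\delta_1^2\,\nabla_L\nabla_{L'}\prod_{v\in W}\frac{-s_v}{\delta_v^+\delta_v^-}\prod_{v\notin W}\frac1{(\delta_v^+)^2}.
\]
\item If $L'$ is a Hopf tree, then $T_{D,W}$ presents the Alexander module and the Blanchfield pairing of $L$ over $\Lambda$.
\end{enumerate}
\end{thm}

When $W$ contains every crossing, $L'$ is the mirror image of $L$ and we recover~\eqref{eq:CFL}. A better choice of $W$ removes the doubling.

\begin{cor}\label{cor}
One can read from $D$ a set $W$ of at most $n/2$ crossings for which $L'$ is a Hopf tree. For any $W$ giving a Hopf tree, the $u_v$ with $v\in W$ are coordinates on $\ker O_R$. Let $H$ be the matrix over $\Lambda$ of the restriction of $T_D$ to $\ker O_R$ in these coordinates. Then $H$ presents the Alexander module and the Blanchfield pairing of $L$, and
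\[
\sigma_L=\sign H-\wm(W)+\sigma_{L'},\qquad \eta_L=\nul H,\qquad
\nabla_L=\nabla_{L'}\det H\prod_{v\in W}s_v\frac{\delta_v^+}{\delta_v^-},
\]
where $\sigma_{L'}$ and $\nabla_{L'}$ are given by~\eqref{eq:tree}.
\end{cor}

\begin{ex}
Let $D$ be the closure of the positive $2$-braid with four crossings, with two colors. Let $W$ consist of one crossing $v$ whose over-strand has color $2$, so that $L'$ is the positive Hopf link. Give the left and right regions the values $0$ and $1$. Give the middle regions the values $g_0=0,g_1,g_2,g_3$, starting just after $v$. The three equations defining $\ker O_R$ read $g_{i+1}=\bom_j(1-g_i)$ for $j=1,2,1$. They lead to
\[
u_v=\bom_1\bom_2,\qquad o_v=\frac{(1-\bom_1)(1+\bom_1\bom_2)}{1-\om_2},\qquad
H=-\overline{o_v/u_v}=\frac{\delta_1}{\delta_2}(t_1t_2+t_1^{-1}t_2^{-1}).
\]
Hence $\nabla_L=t_1t_2+t_1^{-1}t_2^{-1}$, with its sign, and $\sigma_L(\om)$ is the sign of $\operatorname{Re}(t_1t_2)$ when $\operatorname{Im}t_j>0$. Compare~\cite[Example~2]{CFL}.
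\end{ex}

We next turn to the whole torus. Cimasoni, Markiewicz and Politarczyk~\cite{CMP} extended $\sigma_L$ to $\T^\mu$ by means of a closed $3$-manifold $M_L$; see Section~\ref{sub:ext}. Call $L$ {\em color-split} if any two components of different colors have linking number zero. We always use the {\em Seifert framing}, for which the push-off $K\pa$ of a component $K\subset L_j$ satisfies $\lk(K\pa,L_j)=0$. If $L$ is color-split, then $M_L$ is the surgery on $L$.

For general $L$, we build a color-split link $L^+$ as follows. For each pair of components of different colors with linking number $\ell$, choose $|\ell|$ crossings between them that have the sign of $\ell$. Change each chosen crossing, and surround it by a small circle so that the five resulting crossings form an alternating tangle. Give each new circle a new color. Finally, let $\widehat L$ be the union of $L^+$ and its push-off, each $K\pa$ having the color and orientation of $K$.

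\begin{thm}\label{thm:torus}
For any colored link $L$ and any $\zeta\in\T^\mu_*$, put $\zeta^2=(\zeta_1^2,\dots,\zeta_\mu^2)$ and $\widehat\zeta=(\zeta,-1,\dots,-1)$. Then
\[
\sigma_L(\zeta^2)=\sigma_{\widehat L}(\widehat\zeta\,).
\]
Unless $\zeta^2=(1,\dots,1)$, we also have $\dim H_1(M_L;\zeta^2)=\eta_{\widehat L}(\widehat\zeta\,)-\nu^+$, where $\nu^+$ is the number of components of $L^+$.
\end{thm}

Every point of $\T^\mu$ is of the form $\zeta^2$ with $\zeta\in\T^\mu_*$. So Corollary~\ref{cor}, applied to a diagram of $\widehat L$, gives one explicit matrix that computes the extended signature everywhere.

Finally, we consider unitary coefficients. Call a representation $\alpha$ of a link group in $\mathrm U(d)$ {\em admissible} if no meridian has the eigenvalue~$1$. Definition~\ref{def:T} then makes sense with $f_r\in\C^d$, with $m_e$ the image of the positive Wirtinger meridian of $e$, based above the diagram. We denote the resulting matrix by $T_{D,W}(\alpha)$. Let $\rho$ be the Atiyah--Patodi--Singer invariant. The {\em twisted signature function} of a unitary representation $\alpha$ of $\pi_1(M_L)$ is
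\[
\sigma_{L,\alpha}(\om)=\rho(M_L,\alpha)-\rho(M_L,\alpha\otimes\om),\qquad\om\in\T^\mu .
\]
For knots, it is the Levine--Tristram signature when $\alpha$ is trivial. For metabelian $\alpha$ it is related to the Casson--Gordon invariants~\cite{BCP}. We write $h_i$ for the dimension of twisted homology in degree~$i$.

\begin{thm}\label{thm:tw}
Let $L$ be color-split, let $\alpha\colon\pi_1(M_L)\to\mathrm U(d)$ be admissible, and let $\om\in\T_*^\mu$. Let $\widehat D$ be a connected diagram of $L\cup L\pa$, where $L\pa$ carries $\mu$ new colors. Let $\beta$ be the product of $\alpha$ with the character that is $\om_j$ on the meridians of $L_j\pa$ and $1$ on those of $L$. Let $W$ be a set of crossings involving $L\pa$ whose change makes $L\pa$ an unlink lying above $L$. Then
\begin{align*}
\sign T_{\widehat D,W}(\beta)&=\sigma_{L,\alpha}(\om)+d\,\wm(W),\\
\nul T_{\widehat D,W}(\beta)&=h_1(M_L;\alpha)+h_1(M_L;\alpha\otimes\om)-h_0(M_L;\alpha\otimes\om)+2\nu d.
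\end{align*}
Consequently, for every colored link $L$, every unitary representation $\alpha$ of $\pi_1(M_L)$ and every $\om\in\T^\mu$, the number $\sigma_{L,\alpha}(\om)$ is the difference of the signatures of two such matrices.
\end{thm}

\begin{rems}\leavevmode
\begin{enumerate}
\item Some localization is necessary in Theorem~\ref{thm:ab}(iii). As recalled in~\cite[Section~3.4]{CFL}, the unlocalized module need not have a square presentation matrix.
\item Our proof of Theorem~\ref{thm:ab}(i) does not use~\eqref{eq:CFL}. It identifies Kashaev's form with an intersection form. Point (ii) does use the Kauffman model of~\cite{CFL,Zib}, and the known relation between the sign of $\nabla_L$ and $\sigma_L$ modulo~$4$.
\item Theorem~\ref{thm:tw} computes differences of $\rho$-invariants, and we do not obtain $\rho(M_L,\alpha)$ itself for nonabelian $\alpha$. In Section~\ref{sub:no} we show that the determinant formula of Corollary~\ref{cor} has no analogue for $\mathrm{SU}(2)$, already for the figure-eight knot.
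\end{enumerate}
\end{rems}

Here is how these results relate to earlier work. The case $\mu=1$ of~\eqref{eq:CFL} was conjectured by Kashaev and proved by Liu~\cite{Liu}, after partial results of Cimasoni and Ferretti~\cite{CFe}. In one variable, the canonical Seifert surface gives a local formula for the signature with no doubling, as in Bar-Natan's lectures on his work with Liu. Also in one variable, Chrisman, Harper, Kohli and Tahar~\cite{CHKT} write Kashaev's matrix as a sum of products of an over-strand form and an under-strand form. Presenting the Blanchfield pairing by means of crossing changes is classical for knots, see~\cite{BF}. For colored links, Conway~\cite{Con} presents it using a C-complex.

The extended signature was known to be the signature of a matrix coming from an auxiliary $4$-manifold~\cite{CMP}, and it is studied further in~\cite{CFP}. Cabling to avoid trivial holonomy is an idea of Gilmer~\cite{Gil}, and for knots Theorem~\ref{thm:torus} is essentially a case of Litherland's formula~\cite{Lit}. Twisted signatures of knots are computed from Blanchfield pairings in~\cite{BCP}, and Nosaka~\cite{Nos} computes twisted cup products from diagrams. Our local calculation uses Thurston's area form~\cite{Thu}, and our intersection calculation follows Wall~\cite{Wall}.

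Section~\ref{sec:back} collects the results that we quote, and Section~\ref{sec:proof} contains the proofs.

\section{Background}\label{sec:back}

We recall twisted signatures, then the abelian invariants, and finally the extension to the whole torus. The exterior of $L$ is denoted by $X$. Hermitian products are antilinear in the first variable.

\subsection{Twisted signatures and $\rho$-invariants}
For a compact oriented $4$-manifold $N$ and a representation $\alpha\colon\pi_1(N)\to\mathrm U(d)$, let $\sign_\alpha N$ be the signature of the intersection form on $H_2(N;\alpha)$. A space is {\em acyclic} if its twisted homology vanishes. This holds for a circle bundle whose fiber has holonomy without the eigenvalue~$1$. We use three standard facts.

\begin{itemize}
\item[(A)] Twisted signatures add when two $4$-manifolds are glued along a $3$-manifold whose boundary is acyclic~\cite{Wall,CNT}.
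\item[(B)] We have $\rho(\partial N,\alpha)=d\sign N-\sign_\alpha N$~\cite{APS}. In particular, $\rho$ is additive under connected sum.
\item[(C)] If $\Sigma$ is a closed oriented surface and the circle acts by a scalar, then $\rho(\Sigma\times S^1,\alpha)=0$. This follows from the product formula for $\rho$, because flat unitary bundles on $\Sigma$ have zero signature~\cite{APS,Neu}.
\end{itemize}

\subsection{The abelian invariants}\label{sub:ab}
A {\em bounding surface} for $L$ is a union $\Phi$ of properly embedded oriented surfaces $\Phi_j\subset B^4$ with $\partial\Phi_j=L_j$, meeting transversally in double points. A point $\om\in\T_*^\mu$ defines a character of the exterior $B^4_\Phi$ of $\Phi$, and by~\cite[Section~3]{CNT},
\begin{equation}\label{eq:4d}
\sigma_L(\om)=\sign_\om B^4_\Phi,\qquad\eta_L(\om)=h_1(X;\om).
\end{equation}

Draw a crossing $v$ with both strands pointing upwards. Let $j$ be the color of the strand entering from the left and $k$ the other color. Let $f_1,f_2,f_3,f_4$ be the variables of the top, left, bottom and right regions. The Kauffman matrix $\widetilde K_D$ has at $v$ the row
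\[
(t_jt_k)^{s_v/2}f_1+(t_j/t_k)^{s_v/2}f_2+(t_jt_k)^{-s_v/2}f_3+(t_k/t_j)^{s_v/2}f_4,
\]
with the two regions along the marked edge deleted. By~\cite[Corollary~1 and Lemma~2]{CFL}, the first formula being originally due to Zibrowius~\cite{Zib},
\begin{equation}\label{eq:K}
\det\widetilde K_D=\pm\delta_1\nabla_L,\qquad
\widetilde\tau_D=\widetilde K_D^{\mathrm T}\operatorname{diag}\Big(\frac{-4s_v}{\delta_v^+\delta_v^-}\Big)\widetilde K_D.
\end{equation}
Put $\ell(L)=\sum_{j<k}\lk(L_j,L_k)$. If $|t_j|=1$, $\operatorname{Im}t_j>0$ and $\nabla_L(t)\ne0$, then by~\cite[Lemma~5.7]{CF},
\begin{equation}\label{eq:phase}
\nabla_L(t)\in i^{\,\ell(L)-\sigma_L(\om)-1}\,\R_{>0},\qquad \ell(L)-\sigma_L(\om)\equiv\nu-1\pmod2.
\end{equation}

The {\em Alexander module} is $H_1(X;\Lambda)$, where meridians of color $j$ have holonomy $\om_j$. Its torsion submodule carries the {\em Blanchfield pairing}, with values in the fraction field modulo $\Lambda$. It is given by $(x,y)\mapsto p^{-1}\,x\cdot c$, where $c$ is a chain with $\partial c=py$ and $p\ne0$. A Hermitian matrix $P$ over $\Lambda$ defines a pairing on the torsion of $\coker P$ by $(x,y)\mapsto p^{-1}x^*\xi$, where $P\xi=py$. We say that $P$ {\em presents} the module and the pairing if there is an isomorphism $\coker P\cong H_1(X;\Lambda)$ matching the two pairings, up to a universal sign that depends only on orientation conventions.

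\subsection{The extended signature}\label{sub:ext}
The manifold $M_L$ of~\cite{CMP,Tof} is the union of $X$ and a plumbed manifold. The latter is made of one solid torus for each component, glued along the Seifert framing. Between the tori of two components of different colors with linking number $\ell$, there are $|\ell|$ plumbings with the sign of $\ell$.

Choose an extension $\varphi\colon H_1(M_L)\to\Z^\mu$ of the coloring homomorphism. Each $\om\in\T^\mu$ then gives a character of $M_L$. The extended signature is defined in~\cite{CMP} as the twisted signature of a $4$-manifold. By (B), it is the extension of $\sigma_L$ for which
\begin{equation}\label{eq:ext}
\om\longmapsto\sigma_L(\om)+\rho(M_L,\om)\quad\text{is constant on }\T^\mu,
\end{equation}
and we take this as the definition. We will see that $M_L$ is the surgery on $L^+$. In Theorem~\ref{thm:torus}, $\varphi$ is the extension that vanishes on the meridians of the new circles. For another $\varphi$, the proof computes $\rho(M_L,\om)$ in the same way, with each entry $-1$ of $\widehat\zeta$ replaced by a square root, different from $1$, of the holonomy of the corresponding meridian.

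\section{Proofs of the main results}\label{sec:proof}

Sections~\ref{sub:local} and~\ref{sub:sign} treat an arbitrary admissible representation and prove Theorem~\ref{thm:ab}(i). Sections~\ref{sub:conway} and~\ref{sub:module} complete the proofs of Theorem~\ref{thm:ab} and Corollary~\ref{cor}. Theorems~\ref{thm:torus} and~\ref{thm:tw} are proved in Sections~\ref{sub:torus} and~\ref{sub:tw}.

\subsection{The intersection form at a crossing}\label{sub:local}

Fix an admissible $\alpha\colon\pi_1(X)\to\mathrm U(d)$. All homology and cohomology is twisted by $\alpha$. Choose a small ball $B_v$ around each crossing. Put $A_v=X\cap B_v$ and $F_v=X\cap\partial B_v$, so that $F_v$ is a four-holed sphere. Let $A$ and $F$ be the unions of these pieces, and write $X=Y\cup_FA$.

The piece $Y$ is the exterior of the connected planar graph underlying $D$. It retracts onto a graph with one vertex above $S^2$, one vertex below, and one edge through each region. A $1$-cochain on this graph is a choice of $f_r\in\C^d$ for each region $r$. It lifts $\alpha$ to an affine action, in which the meridian of an edge $e$ acts by
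\[
\xi\longmapsto m_e(\xi-f_l)+f_r.
\]
The unique fixed point of this map is $z_e$. Since $1-m_e$ is invertible, each class in $H^1(Y)$ has exactly one representative that vanishes on the two regions along the marked edge. So the variables $f$ of Definition~\ref{def:T} are coordinates on $H^1(Y)\cong\C^{nd}$.

A coboundary translates all the $z_e$ by the same vector. Hence $o_v$ and $u_v$ are linear maps from $V_v=H^1(F_v)$ to $\C^d$. The group $\pi_1(A_v)$ is obtained from $\pi_1(F_v)$ by identifying the two meridians of the over-strand. Therefore
\begin{equation}\label{eq:ker}
\operatorname{im}\big(H^1(A_v)\to V_v\big)=\ker o_v,\qquad H^1(X)\cong\ker O.
\end{equation}

The boundary of $F_v$ is acyclic. So $V_v$ has dimension $2d$ and carries a nonsingular skew-Hermitian cup product $\Omega_v$. Set $V=\bigoplus V_v$ and $\Omega=\bigoplus\Omega_v$. The rest of $\partial Y$ and of $\partial A$ consists of acyclic annuli. By duality, the images $V_Y$ of $H^1(Y)$ and $V_A$ of $H^1(A)$ are Lagrangian in $V$. Under $V\cong H_1(F)$, they are the kernels of the maps to $H_1(Y)$ and $H_1(A)$. Since $\dim V_Y=nd$, the map $H^1(Y)\to V_Y$ is an isomorphism.

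Call $v$ {\em commuting} if the matrices $m_e$ of its four edges commute. In this case $m_e$ is constant along both strands, and the coefficients extend over the tangle exterior $A_v'$ with the crossing changed. The image of $H^1(A'_v)$ in $V_v$ is then $\ker u_v$.

\begin{lem}\label{lem:local}
If $v$ is commuting, then $(o_v,u_v)\colon V_v\to\C^d\oplus\C^d$ is an isomorphism, and
\begin{equation}\label{eq:Omega}
\Omega_v(\xi,\xi')=s_v\big(\langle o_v\xi,u_v\xi'\rangle-\langle u_v\xi,o_v\xi'\rangle\big).
\end{equation}
\end{lem}

\begin{proof}
Diagonalizing the holonomies simultaneously, we may assume that $d=1$. Use the picture of Section~\ref{sub:ab}, with holonomies $\om_j$ and $\om_k$. The jumps of $z$ along the strands entering from the left and from the right are
\begin{equation}\label{eq:xy}
x=\frac{(f_4-f_3)-\om_j(f_1-f_2)}{1-\om_j},\qquad y=\frac{(f_1-f_4)-\om_k(f_2-f_3)}{1-\om_k}.
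\end{equation}
The pair $(o_v,u_v)$ equals $(x,y)$ if $s_v=1$ and $(y,x)$ if $s_v=-1$. Each class has a unique representative with $f_2=f_3=0$, and the map $(f_1,f_4)\mapsto(x,y)$ has determinant $-(1-\om_k)^{-1}$. This proves the first claim.

A class $\xi$ defines a flat affine bundle over $F_v$. Choose a section $z$ that is equal to the fixed point near each hole, and that runs along a straight segment over each of the four arcs of the equator $F_v\cap S^2$. Then $dz$ is a compactly supported form representing $\pm\xi$, with a sign independent of $\xi$.

Trivialize the bundle over the upper hemisphere. The boundary of this hemisphere is mapped to the quadrilateral with vertices $z_e$, whose diagonals are $x$ and $y$. By Stokes' theorem, this hemisphere contributes
\[
\oint\overline z\,dz'=\tfrac12(\overline xy'-\overline yx')
\]
to $\Omega_v(\xi,\xi')$.

Now trivialize over the lower hemisphere, comparing the two linear trivializations through the left region. The linear transports through the four regions are $(g_1,g_2,g_3,g_4)=(\om_k,1,\om_j,\om_j\om_k)$. Seen from below, the fixed point of an edge $e$ is
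\[
g_l^{-1}(z_e-f_l)=g_l^{-1}(f_r-f_l)/(1-m_e).
\]
So the diagonals of the lower quadrilateral are
\[
x_-=\frac{\bom_k(f_4-f_1)-(f_3-f_2)}{1-\om_j}=\frac{1-\bom_k}{1-\om_j}\,y,\qquad
y_-=\frac{(f_1-f_2)-\bom_j(f_4-f_3)}{1-\om_k}=\frac{1-\bom_j}{1-\om_k}\,x.
\]
It follows that $\overline{x_-}\,y'_-=\overline yx'$ and $\overline{y_-}\,x'_-=\overline xy'$. The lower hemisphere induces the opposite orientation on the equator, so it also contributes $\frac12(\overline xy'-\overline yx')$. Adding the two contributions gives~\eqref{eq:Omega}.
\end{proof}

In the abelian case every crossing is commuting, and the isotropy of $V_Y$ reads $O^*SU=U^*SO$. This holds at every $\om\in\T^\mu_*$, hence over $\Lambda$. So $T_D=-O^*SU$, as announced.

\subsection{Signatures and nullities}\label{sub:sign}

Let $W$ be a set of commuting crossings, and let $X'$ be the exterior of $L'$. The matrices $m_e$ also define a representation of $\pi_1(X')$. The matrix $O'$ of the new diagram has the rows $u_v$ for $v\in W$ and $o_v$ for $v\in R$.

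Perform the crossing changes by a homotopy supported in the balls $B_v$. Its trace in $S^3\times[0,1]$ goes from $L'$ at level $0$ to $L$ at level $1$, and has one double point of sign $s_v$ for each $v\in W$. Let $Z$ be the exterior of the trace, oriented so that $X$ is its outgoing boundary. The coefficients extend over $Z$.

\begin{lem}\label{lem:Z}
For $\om\in\T_*^\mu$, we have $\sign_\om Z=\sigma_L(\om)-\sigma_{L'}(\om)+\wm(W)$.
\end{lem}

\begin{proof}
Extend a bounding surface for $L'$ by the trace. Each monochromatic $v\in W$ gives a self-intersection. Its link is a one-colored Hopf link of sign $s_v$, which has signature $-s_v$. Replacing the cone on this link by an annulus produces a bounding surface for $L$. The claim follows from~\eqref{eq:4d} and (A).
\end{proof}

Theorem~\ref{thm:ab}(i) is a consequence of Lemma~\ref{lem:Z}, of~\eqref{eq:4d} and of the following statement.

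\begin{prop}\label{prop:main}
If $\alpha$ is admissible and all crossings of $W$ are commuting, then
\[
\sign T_{D,W}(\alpha)=\sign_\alpha Z,\qquad \nul T_{D,W}(\alpha)=h_1(X)+h_1(X').
\]
\end{prop}

\begin{proof}
Suppose that $v\in R$ is not commuting. Since $\ker o_v$ is Lagrangian, we can replace $u_v$ by another linear map for which the conclusions of Lemma~\ref{lem:local} hold. This changes $T_D$ by a matrix of the form $O_R^*B+B^*O_R$, so it changes $T_{D,W}$ by a congruence. We may therefore assume~\eqref{eq:Omega} at every crossing. Then $T_D=-O^*SU$, because $V_Y=\{(Of,Uf)\}$ is isotropic.

We start with the nullity. A vector $y$ satisfies $O^*y=0$ exactly when $(0,Sy)$ is $\Omega$-orthogonal to $V_Y$, that is, when it lies in $V_Y$. So $g\mapsto SUg$ is an isomorphism from $\ker O$ to $\ker O^*$. Regard the border variable $\lambda$ as indexed by all crossings and vanishing on $W$. Then $(f,\lambda)$ lies in the kernel of $T_{D,W}$ if and only if
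\[
O_Rf=0\quad\text{and}\quad O^*(\lambda-SUf)=0.
\]
The second equation says that $\lambda=SU(f-g)$ for a unique $g\in\ker O$. The remaining conditions, namely $O_Rf=0$ and the vanishing of $\lambda$ on $W$, say that $f-g\in\ker O'$. Hence the kernel is isomorphic to $\ker O\oplus\ker O'$, and~\eqref{eq:ker} gives the nullity.

The signature of $T_{D,W}$ equals that of the restriction of $T_D$ to $\ker O_R$. We now identify this restriction with the intersection form of $Z$.

The manifold $Z$ is the union of $Y\times[0,1]$ and of pieces $Z_v\subset B_v\times[0,1]$. For $v\in R$, we have $Z_v=A_v\times[0,1]$. For $v\in W$, the piece $Z_v$ is the exterior of two transverse disks; it is homotopy equivalent to a torus and is acyclic. Both $Y$ and $A_v$ are handlebodies, so all the pieces have $H_2=0$. The Mayer--Vietoris sequence gives
\[
H_2(Z)\cong\{\xi\in V_Y\mid o_v\xi=0\text{ for all }v\in R\}=\ker O_R.
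\]
Given such a $\xi$, write $\xi=\xi_++\xi_-$. Here $\xi_-$ has coordinates $(o_v\xi,0)$ at $v\in W$ and vanishes at $v\in R$. Then $\xi_+$ bounds in $A$, and $\xi_-$ bounds in the changed tangle exteriors. The corresponding $2$-cycle in $Z$ consists of
\begin{itemize}
\item a chain in $Y\times\{h\}$ bounded by $\xi$, for some $0<h<1$;
\item the cylinders $\xi_+\times[h,1]$ and $\xi_-\times[0,h]$ in $F\times[0,1]$;
\item two caps in the tangle exteriors at levels $1$ and $0$.
\end{itemize}
For a second class $\xi'$, use a level $h'<h$ and a parallel copy of $F$ inside $Y$. Push the caps of the first cycle slightly away from the levels $0$ and $1$. The two cycles now meet only where the chain at level $h$ meets the cylinder $\xi'_+\times[h',1]$. Up to a universal sign, their intersection number is therefore
\[
\Omega(\xi,\xi'_+)=\sum_{v\in W}s_v\langle o_v\xi,u_v\xi'\rangle=-f^*T_Df'.
\]

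To find the universal sign, take the one-crossing diagram of the unknot, with positive crossing $v$ and $W=\{v\}$. Here $u_v=-o_v\ne0$, so $T_D$ is positive definite of size~$1$. Lemma~\ref{lem:Z} gives $\sign_\om Z=1$. So the intersection form is $+T_D$ on $\ker O_R$.
\end{proof}

\subsection{The Conway function}\label{sub:conway}

We now work over $\Lambda$, and first compare our matrices with those of~\cite{CFL}. Choose signed monomials $\theta_r$ in the $t_j$, one for each region, such that $\theta_l=-t_j\theta_r$ along every edge of color $j$. They exist because each color has well-defined winding numbers. Substitute $\theta_rf_r$ for $f_r$ in the Kauffman matrix, and put $\theta=\theta_4(t_jt_k)^{1/2}$ at a given crossing. Comparing with~\eqref{eq:xy}, the Kauffman row becomes
\[
-\theta\,\delta_j\,x\quad\text{if }s_v=1,\qquad\qquad\theta\,\delta_k\,y\quad\text{if }s_v=-1.
\]
So~\eqref{eq:K} yields
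\begin{equation}\label{eq:detO}
\det O=\pm(\text{monomial})\cdot\delta_1\nabla_L\prod_v(\delta_v^+)^{-1}.
\end{equation}
The rows for $s_v=1$ and $s_v=-1$ are conjugate before the substitution. Hence the second formula of~\eqref{eq:K} shows that the substitution turns $\widetilde\tau_D$, viewed as a Hermitian form, into $-4U^*SO=4T_D$.

\begin{proof}[Proof of Theorem~\ref{thm:ab}(ii)]
We have the factorization
\begin{equation}\label{eq:fact}
T_{D,W}=(O^*\oplus I)\,G,\qquad G(f,\lambda)=(\lambda-SUf,\;O_Rf),
\end{equation}
where again $\lambda$ is extended by zero on $W$. Expanding along the columns of $\lambda$ gives $\det G=\pm\det O'$. Apply~\eqref{eq:detO} to both diagrams. It shows that the two sides of (ii) have the same absolute value whenever $|t_j|=1$ and $\operatorname{Im}t_j>0$. These points are Zariski dense, so it remains to compare arguments at those where both sides are nonzero.

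Let $a$ and $b$ be the numbers of positive and negative crossings in $W$. Abbreviate $\sigma_L(\om),\sigma_{L'}(\om),\ell(L),\ell(L')$ to $\sigma,\sigma',\ell,\ell'$. Each $\delta_j$ is a positive multiple of $i$. By~\eqref{eq:phase}, the right-hand side of (ii) is a positive multiple of
\[
(-1)^{\nu-1+a+n}\,i^{\,\ell+\ell'-\sigma-\sigma'}=(-1)^{a+n}\,i^{\,(\ell-\ell')-(\sigma-\sigma')}.
\]
Now $\ell-\ell'=a-b-\wm(W)$, and $\sigma-\sigma'=\sign T_{D,W}-\wm(W)$ by point (i). The number above is therefore
\[
i^{\,2n+3a-b-\sign T_{D,W}}=i^{\,(2n-|W|)-\sign T_{D,W}}.
\]
Since $T_{D,W}$ is Hermitian of size $2n-|W|$, this is the sign of its determinant.
\end{proof}

\subsection{The Alexander module and the Blanchfield pairing}\label{sub:module}

\begin{proof}[Proof of Theorem~\ref{thm:ab}(iii)]
The descriptions of $H^1(Y)$, $V$, $V_Y$ and $V_A$ in Section~\ref{sub:local} only require the $1-\om_j$ to be invertible, so they hold over $\Lambda$. Formula~\eqref{eq:Omega} holds over $\Lambda$ because it holds at every point of $\T_*^\mu$.

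By duality, $H_1(Y,F)\cong H^2(Y)=0$ and $H_1(A,F)\cong H^2(A)=0$. Also $H_0(F)=0$. The Mayer--Vietoris sequence thus gives
\[
H_1(X;\Lambda)\cong V/(V_Y+V_A)\cong\coker O.
\]
The class of $b\in\Lambda^n$ is represented by the cycle on $F$ with coordinates $(o,u)=(b,0)$.

Let $b$ and $b'$ be torsion classes, with $pb'=Of$. Then $p(b',0)=(Of,Uf)-(0,Uf)$, where the first term bounds in $Y$ and the second in $A$. Push the cycle $(b,0)$ into $Y$, so that it meets only the first of these two chains. Up to a universal sign, the Blanchfield pairing of $b$ and $b'$ is
\begin{equation}\label{eq:Bl}
p^{-1}\,\Omega\big((b,0),(Of,Uf)\big)=p^{-1}\,b^*SUf.
\end{equation}

If $L'$ is a Hopf tree, then~\eqref{eq:tree} and~\eqref{eq:detO} show that $\det O'$ is a unit of $\Lambda$. So $G$ is invertible. Taking adjoints in~\eqref{eq:fact} gives $T_{D,W}=G^*(O\oplus I)$. Hence $b\mapsto G^*(b,0)$ induces an isomorphism $\coker O\cong\coker T_{D,W}$. Since $p\,G^*(b',0)=T_{D,W}(f,0)$, the pairing defined by $T_{D,W}$ on the images of $b$ and $b'$ is
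\[
p^{-1}(b,0)^*G(f,0)=-p^{-1}\,b^*SUf.
\]
This agrees with~\eqref{eq:Bl} up to a universal sign.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
As $D$ is connected, we can order the components so that each $K_i$ with $i\ge2$ crosses an earlier one, say at $v_i$. Change crossings so that $K_1$ is descending from some base point. For $i\ge2$, make $K_i$ descending when traversed from just after $v_i$, and make it pass over all earlier components except at $v_i$, where it passes under.

Then $K_1$ is an unknot. For $i\ge2$, the part of $K_i$ lying above the earlier components is an unknotted arc, since it can be drawn with a single maximum. So $K_i$ is a meridian of the component that it crosses at $v_i$, and $L'$ is a Hopf tree. Replacing $W$ by its complement replaces $L'$ by its mirror image, which is again a Hopf tree. We may thus assume $|W|\le n/2$.

For any $W$ giving a Hopf tree, $O'$ is invertible over $\Lambda$. So the $u_v$ for $v\in W$ and the $o_v$ for $v\in R$ are coordinates on $\Lambda^n$. In these coordinates, $T_{D,W}$ is congruent over $\Lambda$, by a unipotent matrix, to $H\oplus\left(\begin{smallmatrix}*&I\\ I&0\end{smallmatrix}\right)$. The second summand is invertible and has zero signature. Theorem~\ref{thm:ab} now gives all the claims except the last formula.

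For that formula, note that
\[
\det T_{D,W}=(-1)^{|R|}\det O'\;\overline{\det O'}\;\det H.
\]
Theorem~\ref{thm:ab}(ii), applied to the diagram of $L'$ and the empty set, gives
\[
(-1)^n\det O'\;\overline{\det O'}=(-1)^{\nu-1}\delta_1^2\,\nabla_{L'}^2\prod_{v\in W}(\delta_v^-)^{-2}\prod_{v\in R}(\delta_v^+)^{-2}.
\]
Dividing the formula for $\det T_{D,W}$ by this one yields $\det H=\nabla_L\nabla_{L'}^{-1}\prod_{v\in W}s_v\delta_v^-/\delta_v^+$.
\end{proof}

\subsection{The whole torus}\label{sub:torus}

We use the following consequence of (B) and (C). Let $\Sigma$ be a closed oriented surface with trivial normal bundle in the interior of a compact oriented $4$-manifold $N$. Let $\beta$ be a $\mathrm U(d)$-representation of its exterior $N_\Sigma$ that is scalar on the meridians of $\Sigma$. Novikov additivity gives $\sign N_\Sigma=\sign N$, so
\begin{equation}\label{eq:close}
\rho(\partial N,\beta)=d\sign N-\sign_\beta N_\Sigma.
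\end{equation}

The next lemma is essentially known~\cite{CF,Tof,CMP}. We include a proof to identify the constant in~\eqref{eq:ext}. We write $\mathrm{Lk}(J)$ for the linking matrix of a framed link $J$.

\begin{lem}\label{lem:surg}
The manifold $M_L$ is the surgery on $L^+$, and $\sigma_L(\om)+\rho(M_L,\om)=\sign\mathrm{Lk}(L^+)$ for all $\om\in\T^\mu_*$.
\end{lem}

\begin{proof}
Suppose first that $L$ is color-split, so that $L^+=L$. After tubing away intersections, $L$ has a bounding surface with the $\Phi_j$ connected and pairwise disjoint. Let $N$ be the trace of the surgery on $L$, and cap off $\Phi$ with the cores of the $2$-handles. By the choice of framing, the resulting closed surface $\Sigma$ has trivial normal bundle. Its exterior is obtained from $B^4_\Phi$ by attaching acyclic pieces along acyclic subspaces. The claim follows from~\eqref{eq:4d} and~\eqref{eq:close}.

In general, let $L^-$ be $L^+$ without the new circles. It is color-split, and $\mathrm{Lk}(L^+)=\mathrm{Lk}(L^-)\oplus0$. Let $Z$ be the exterior of the trace of the crossing changes from $L^-$ to $L$. Glue it to $M_{L^-}\times[0,1]$ along the exterior of $L^-$, and call the result $N$. The solid tori of $M_{L^-}$ and the boundary of the tubular neighborhood of the trace together form the plumbed manifold of Section~\ref{sub:ext}. So $\partial N=M_L\sqcup-M_{L^-}$.

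At a double point, $Z_v\cong T^2\times D^2$ is obtained from $A'_v\times[0,1]$ by attaching one $0$-framed $2$-handle along the new circle. This is the Borromean handle decomposition of $T^2\times D^2$; see~\cite{GS}. Hence $M_L$ is the surgery on $L^+$. The new circles are null-homologous with zero linking matrix, so $\sign N=0$. Their meridians bound cocores in $N$, so the character of $N$ induces the chosen $\varphi$.

By (A) and Lemma~\ref{lem:Z}, $\sign_\om N=\sigma_L(\om)-\sigma_{L^-}(\om)$. Then (B) gives $\sigma_L+\rho(M_L)=\sigma_{L^-}+\rho(M_{L^-})$, and the first case concludes the proof.
\end{proof}

\begin{lem}\label{lem:slide}
Let $J$ be a framed link with $k$ components. Let $M$ and $\widehat M$ be the surgeries on $J$ and on $J\cup J\pa$, with the push-offs framed as $J$. Let $\beta\colon\pi_1(\widehat M)\to\mathrm U(d)$ be admissible on $J\cup J\pa$ and scalar on the meridians of $J\pa$. Its restriction to the exterior of a tubular neighborhood of $J$ containing $J\pa$ defines a representation $\beta_0$ of $\pi_1(M)$, and
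\[
\rho(\widehat M,\beta)=\rho(M,\beta_0),\qquad h_1(S^3\setminus(J\cup J\pa);\beta)=h_1(M;\beta_0)-h_0(M;\beta_0)+kd.
\]
Moreover, $\sign\mathrm{Lk}(J\cup J\pa)=\sign\mathrm{Lk}(J)$.
\end{lem}

\begin{proof}
Sliding each push-off over its component turns $J\pa$ into a split $0$-framed unlink. This proves the last claim, and shows that $\widehat M=M\#\,k(S^1\times S^2)$. The circle factors are the meridians of $J\pa$, and $\beta$ restricts to $\beta_0$ on the first summand. The equality of the $\rho$-invariants follows from (B) and (C).

The surgery tori and their boundaries are acyclic, so the link complement has the same twisted homology as $\widehat M$. The $1$-cocycles of $\pi_1(M)$ form a space of dimension $h_1-h_0+d$, and each free factor $\Z$ adds $d$. By admissibility, the coboundaries of $\pi_1(\widehat M)$ form a space of dimension $d$. This gives the formula for $h_1$.
\end{proof}

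\begin{proof}[Proof of Theorem~\ref{thm:torus}]
The link $\widehat L$ is color-split, and its Seifert framing is the one induced from $L^+$. Apply Lemma~\ref{lem:slide} with $J=L^+$ and $\beta=\widehat\zeta$. Then $\beta_0=(\zeta^2,1,\dots,1)$, which is the character of $M_L$ defined by $\zeta^2$. Lemma~\ref{lem:surg} for $\widehat L$ gives
\[
\sigma_{\widehat L}(\widehat\zeta\,)=\sign\mathrm{Lk}(\widehat L)-\rho(M_{\widehat L},\widehat\zeta\,)=\sign\mathrm{Lk}(L^+)-\rho(M_L,\zeta^2).
\]
By Lemma~\ref{lem:surg} for $L$ and~\eqref{eq:ext}, the right-hand side is $\sigma_L(\zeta^2)$. The statement about homology follows from Lemma~\ref{lem:slide} and~\eqref{eq:4d}.
\end{proof}

\subsection{Unitary representations}\label{sub:tw}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
The meridians of $L\pa$ act by scalars, so every crossing of $W$ is commuting and Proposition~\ref{prop:main} applies. The homotopy can be chosen to move $L\pa$ only. We turn its trace into $L\times[0,1]$ together with disjoint embedded surfaces $\Phi_j$ bounded by $L_j\pa\times\{1\}$. At each step, the coefficients are $\alpha$, pulled back from $X\times[0,1]$, times the character that sends the meridians of $\Phi_j$ to $\om_j$.

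First cap off the unlink at the bottom with disks in an additional collar. The exterior of these disks and of $L\times[0,1]$ in the collar is $X\times[0,1]$ with $1$-handles attached, so it has zero twisted signature. Next resolve the self-intersections of each $\Phi_j$, as in Lemma~\ref{lem:Z}. Near such a point the coefficients are $d$ copies of $\om_j$. By (A), the twisted signature of the exterior becomes
\begin{equation}\label{eq:sig}
\sign T_{\widehat D,W}(\beta)-d\,\wm(W).
\end{equation}

Let $\Psi$ be a component of $L\times[0,1]$, or of $\Phi_k$ with $k\ne j$. Since $L$ is color-split and Seifert framed, $\Phi_j$ has algebraic intersection zero with $\Psi$. We can therefore remove all these intersections in pairs, by tubing $\Phi_j$ along arcs in $\Psi$. Such a move takes place in a $4$-ball and is invariant under rotation of the normal planes of $\Psi$. Before and after the move, the exterior in this ball and in its boundary sphere is a circle bundle whose fiber is a meridian of $\Psi$. All these spaces are acyclic, so the twisted signature is still~\eqref{eq:sig}.

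Now the $\Phi_j$ are disjoint and lie in $X\times[0,1]\subset M_L\times[0,1]$. Attach $2$-handles to $M_L\times[0,1]$ along $L\pa\times\{1\}$, and call the result $N$. In $M_L$, the link $L\pa$ is a $0$-framed unlink. So $\sign N=0$ and $\partial N=\widehat M\sqcup-M_L$, with $\widehat M$ as in Lemma~\ref{lem:slide} for $J=L$.

Cap off the $\Phi_j$ with the cores of the handles to obtain a closed surface $\Sigma$. Each component of $\Sigma$ is disjoint from the others, so its self-intersection equals its intersection with the whole surface of its color. This number is zero by the choice of framing. Thus $\Sigma$ has trivial normal bundle.

The exterior $N_\Sigma$ is obtained from the exterior considered above by adding two kinds of pieces: the surgery tori of $M_L$ times $[0,1]$, and the $2$-handles minus their cores. The coefficients extend over them, because all framing curves have trivial holonomy. These pieces and their attaching regions are acyclic, so $\sign_\beta N_\Sigma$ equals~\eqref{eq:sig}. The coefficients restrict to $\alpha$ on $M_L$ and to $\beta$ on $\widehat M$, and $\beta_0=\alpha\otimes\om$. By~\eqref{eq:close} and Lemma~\ref{lem:slide},
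\[
\rho(M_L,\alpha\otimes\om)-\rho(M_L,\alpha)=-\big(\sign T_{\widehat D,W}(\beta)-d\,\wm(W)\big),
\]
which is the signature formula.

For the nullity, Lemma~\ref{lem:slide} computes $h_1$ of the complement of $L\cup L\pa$. The changed link is the split union of $L$ and a $\nu$-component unlink, so its complement has $h_1=h_1(X;\alpha)+\nu d=h_1(M_L;\alpha)+\nu d$. Proposition~\ref{prop:main} adds these two numbers.

Finally, let $L$, $\alpha$ and $\om$ be arbitrary. By Lemma~\ref{lem:surg}, we may replace $L$ by the color-split link $L^+$, viewing $\om$ as a character for $L^+$. For a generic character $\chi$ of the same torus, $\alpha\otimes\chi$ is admissible, and neither $\chi^{-1}$ nor $\om\chi^{-1}$ has a coordinate equal to~$1$. Then
\[
\sigma_{L,\alpha}(\om)=\sigma_{L^+,\alpha\otimes\chi}(\om\chi^{-1})-\sigma_{L^+,\alpha\otimes\chi}(\chi^{-1}).
\]
The signature formula applies to both terms with the same $W$, and the two corrections $d\,\wm(W)$ cancel.
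\end{proof}

\subsection{An obstruction in the nonabelian case}\label{sub:no}

It is natural to ask for a nonabelian version of Corollary~\ref{cor}, that is, for a Hermitian matrix of the same kind whose determinant is the Reidemeister torsion up to an invertible factor. We close by showing that there is none.

\begin{prop}
Let $\alpha$ range over the irreducible $\mathrm{SU}(2)$-representations of the group of the figure-eight knot, and let $\tau(\alpha)$ be the Reidemeister torsion of the exterior. Let $H(\alpha)$ be a Hermitian matrix whose $2\times2$ blocks are fixed real noncommutative polynomials in the matrices $\alpha(g)$, for $g$ in the group, and $(1-\alpha(\gamma))^{-1}$, for $\gamma$ a meridian. Then there is no continuous nowhere vanishing function $c$ with $\det H(\alpha)=c(\alpha)\tau(\alpha)$.
\end{prop}

\begin{proof}
Let $a,b$ be the meridians in the two-bridge presentation, and put $x=\operatorname{tr}\alpha(a)$ and $y=\operatorname{tr}\alpha(ab)$. The irreducible characters form the curve $y^2-(x^2+1)y+2x^2-1=0$, on which $\tau=2-2x$; see~\cite{Ril,Kit}. Rewrite the equation as
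\[
1-x^2=\frac{(y-1)^2}{2-y}.
\]
Its real points with $y<2$ form a smooth circle, on which $|x|\le1$ and $x^2-2<y$. This circle lifts to a smooth loop of irreducible $\mathrm{SU}(2)$-representations: take $\alpha(a)$ diagonal with first entry in the upper half-plane, and $\alpha(b)$ with positive upper right entry. Along this loop, $\tau$ vanishes only at $(x,y)=(1,1)$, and it does so to order exactly~$2$.

The blocks of $H(\alpha)$ are quaternions, so $H(\alpha)$ is a quaternionic Hermitian matrix. Its determinant is therefore the square of the Moore determinant, which is a real polynomial in the entries~\cite{Asl}. If $\det H=c\,\tau$, then the Moore determinant is a smooth real function on a circle with exactly one zero, and this zero is simple. No such function exists.
\end{proof}

\end{document}
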